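\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\renewcommand{\l}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\g}{\mathrm{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Multilinear spectral cluster estimates]{An elementary proof of the multilinear spectral cluster estimates for manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\section{Introduction}
Throughout, $(M^n,\g)$ is a compact Riemannian manifold, smooth up to its
boundary, and $\Delta_\g$ is its Laplace-Beltrami operator with the
Dirichlet or the Neumann condition. For $\l\ge1$ we write $\chi_\l$ for the
spectral projector of $\sqrt{-\Delta_\g}$ associated to the interval
$[\l-1,\l]$.

On closed manifolds the sharp $L^2\to L^q$ bounds for $\chi_\l$ are due to
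Sogge~\cite{Sogge}. Burq, G\'erard, and Tzvetkov~\cite{BGT1,BGT2} found
that products of clusters obey $L^2$ bounds which do not involve the
highest frequency. For $\l\ge\mu\ge2$ and unit vectors $f,g\in L^2(M)$,
their bilinear estimate reads
\begin{equation*}
\|\chi_\l f\,\chi_\mu g\|_{L^2(M)}\lesssim
\begin{cases}\mu^{\frac14}&n=2\\
\mu^{\frac12}(\log\mu)^{\frac12}&n=3\end{cases}
\end{equation*}
and with a third factor of frequency $\nu\le\mu$ the bound is
$(\mu\nu)^{\frac{2n-3}4}$. The logarithm was recently removed by Gan,
Zhang, and Zhu~\cite{GZZ}.

A boundary forces larger exponents, since whispering gallery modes
concentrate within distance $\l^{-\frac23}$ of it (Grieser~\cite{Grieser}).
Smith and Sogge~\cite{SmSo} obtained the sharp linear estimates on
surfaces with boundary, and Blair, Smith, and Sogge~\cite{BSS} then proved
the multilinear estimates below. The purpose of this note is to derive
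their theorem from integration by parts and Plancherel's identity.

\begin{theorem}[Blair-Smith-Sogge]\label{T:main}
Let $n=2$ or $3$, and $\l\ge\mu\ge\nu\ge1$. Under either boundary
condition,
\begin{equation}\label{E:bilin}
\|\chi_\l f\,\chi_\mu g\|_{L^2(M)}\lesssim
\Lambda(\mu)\,\|f\|_{L^2(M)}\|g\|_{L^2(M)}\,,
\end{equation}
where
\begin{equation*}
\Lambda(\mu)=\begin{cases}\mu^{\frac13}&n=2\\
\mu^{\frac23}\bigl(\log(2+\mu)\bigr)^{\frac12}&n=3\end{cases}
\end{equation*}
and
\begin{equation}\label{E:trilin}
\|\chi_\l f\,\chi_\mu g\,\chi_\nu h\|_{L^2(M)}\lesssim
(\mu\nu)^{\frac{3n-4}6}\|f\|_{L^2(M)}\|g\|_{L^2(M)}\|h\|_{L^2(M)}\,.
\end{equation}
Both estimates also hold on closed manifolds with a Lipschitz metric.
\end{theorem}

As in~\cite{SmSo} and~\cite{BSS}, the last assertion contains the others.
Glue two copies of $M$ along a geodesic collar of $\partial M$. Near the
seam the metric is $dx_n^2+\sum_{i,j<n}\g_{ij}(x',|x_n|)\,dx_i\,dx_j$,
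which is Lipschitz. The odd extension of a Dirichlet eigenfunction and the
even extension of a Neumann eigenfunction are $C^1$ and piecewise smooth,
hence are eigenfunctions on the double. Thus clusters extend to clusters.

The argument of~\cite{BSS}, which is the only earlier proof we know,
localizes each factor to a cone in frequency, and rescales cubes of side
$\l^{-\frac13}$ so that the metric can be replaced by a $C^2$ one. It then
passes to a half-wave equation and applies the wave packet parametrix and
dispersive kernel bounds of Smith~\cite{Smith}. This yields mixed-norm
estimates for each factor, which imply the theorem.

We bypass the mixed-norm estimates, and use no microlocalization,
parametrix, or dispersive bound. The idea is as follows. The stress tensor
of a normalized cluster $f$ has divergence bounded in $L^1$. It is the sum
of the nonnegative tensor $\l^{-2}\nabla f\otimes\nabla f$ and a term which
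is essentially $\l^{-2}$ times second derivatives of $f^2$. After averaging
over balls of radius $r=\mu^{-\frac23}$, the divergence of the latter term
has size $\l^{-2}r^{-3}\le1$, so the term can be dropped. A div-curl
inequality for nonnegative tensors then controls
$\nabla f(y)\wedge\nabla g(z)$ for $|y-z|\lesssim r$. This says that, on a
typical $r$-ball where $f$ has mass, $g$ oscillates mainly in one
direction. A Sobolev inequality on each ball finishes the proof.

The quasimode formulation below and the use of flux through hyperplanes
are taken from~\cite{BSS}. The scale $\mu^{-\frac23}$ is the width of the
tubes used for Lipschitz metrics by Koch, Smith, and Tataru~\cite{KST}, and
Rellich identities at such small scales appear in Christianson and
Toth~\cite{CT}. The div-curl inequality is the planar case of Serre's
compensated integrability~\cite{Serre1,Serre2}, in the form given by
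Guerra, Rai\c{t}\u{a}, and Schrecker~\cite{GRS} and, independently, by De
Philippis and Pigati. We include a short proof, which uses an interaction
functional of Glimm-Bony type. Such functionals underlie the bilinear
virial identities of Planchon and Vega~\cite{PV}; compare also the div-curl
lemma in~\cite[\S4]{HTZ}. Closest in spirit to our argument is
Planchon~\cite{Planchon}, where a bilinear virial identity is combined with
a local trace inequality to obtain bilinear Schr\"odinger estimates on
domains.

\section{Physical Space Reductions}
From now on $M$ is closed, $\g$ is Lipschitz, and $n=2$ or $3$. In a
coordinate chart let $a=(\g^{jk})$, extended to $\R^n$ as a symmetric
Lipschitz matrix with $C^{-1}I\le a\le CI$. Lengths and divergences on
$\R^n$ are Euclidean. We call $f$ a \emph{quasimode} of frequency $\l$ if
$f\in H^2(\R^n)$ is real and compactly supported, and
\begin{equation}\label{quasimode}
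\begin{gathered}
\dv(a\,df)+\l^2f=w\,,\\
\|f\|_{L^2}+\l^{-1}\|df\|_{L^2}+\l^{-2}\|d^2\!f\|_{L^2}
+\l^{-1}\|w\|_{L^2}\le1\,.
\end{gathered}
\end{equation}

Suppose that $u=\chi_\l u$ and $\|u\|_{L^2(M)}\le1$. Then
$\|du\|_{L^2(M)}\le\l$ and $\|(\Delta_\g+\l^2)u\|_{L^2(M)}\le2\l$. The
elliptic estimate
$\|u\|_{H^2}\lesssim\|\Delta_\g u\|_{L^2}+\|u\|_{H^1}$ for Lipschitz
coefficients \cite[Theorem 8.8]{GT} gives $\|u\|_{H^2}\lesssim\l^2$. In
coordinates, $\Delta_\g$ differs from $\dv(a\,d\,\cdot)$ by a first order
operator with bounded coefficients. So if $\phi$ is a smooth cutoff to the
chart, the real and imaginary parts of $\phi u$ are bounded multiples of
quasimodes. Finitely many sets $\{\phi=1\}$ cover $M$, and
$$
\|fgh\|_{L^2}^2\le\|fg^2\|_{L^2}\,\|fh^2\|_{L^2}\,.
$$
It is therefore enough to prove the following.

\begin{theorem}\label{T:local}
If $f$ and $g$ are quasimodes of frequencies $\l\ge\mu\ge1$, then
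\begin{equation}\label{goal}
\|fg\|_{L^2}\lesssim\Lambda(\mu)\,,\qquad\qquad
\|fg^2\|_{L^2}\lesssim\mu^{\frac{3n-4}3}\,.
\end{equation}
\end{theorem}

\noindent{\it Proof.}
Set
$$
r=\mu^{-\frac23}\,,\qquad \ka=r\mu=r^{-\frac12}\,,\qquad
X=\l^{-1}a\,df\,,\qquad Y=\mu^{-1}a\,dg\,.
$$
We write $[F](x)=r^{-n}\int_{|y-x|\le2r}F(y)\,dy$ and
$|X\wedge Y|^2=\sum_{i<j}(X_iY_j-X_jY_i)^2$, and introduce the continuous
functions
\begin{align*}
m_f&=\bigl[f^2+|X|^2\bigr]\,,&
E(x)&=\min_{|e|=1}\,\bigl[\,|e\wedge Y|^2\bigr](x)\,,\\
m_g&=\bigl[g^2+|Y|^2\bigr]\,,&
G(x)&=\sup_{|y-x|\le r}g(y)^2\,.
\end{align*}
Thus $E(x)$ measures how far $Y$ is from having a fixed direction near $x$.
Note that $E\le m_g$ and $\int m_g\lesssim1$.

We will prove three estimates. The first two are
\begin{gather}
m_f+m_g\lesssim r^{1-n}\,,\label{mass}\\
\int m_f\,E\,dx\lesssim r^{2-n}\,.\label{angle}
\end{gather}
The third is that, for some function $R$ with $\|R\|_{L^2}\lesssim1$, we
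have at every point and for every $K\ge1$
\begin{equation}\label{sup}
G\lesssim\sigma(K)\bigl(m_g+K^{-2}\ka^2E\bigr)+\ka^{n-3}[R^2]\,,
\end{equation}
where
$$
\sigma(K)=\begin{cases}K&n=2\\ K^2\log(2+\ka/K)&n=3\end{cases}
$$

Let us first deduce \eqref{goal}. Put $H=m_g+\ka^2E$. By \eqref{mass} and
\eqref{angle}, which also apply with $f=g$ and $\l=\mu$,
\begin{equation}\label{mH}
\int m_fH\,dx+\int m_gH\,dx\lesssim r^{1-n}\,.
\end{equation}
Since $g(y)^2\le G(x)$ for $|x-y|\le r$, Fubini's theorem gives
$\int f^2g^{2p}\lesssim\int m_f\,G^p$ for $p=1,2$. Taking $K=1$ in
\eqref{sup}, and using $\int[R^2]\lesssim1$, we obtain
$$
\int f^2g^2\,dx\lesssim\bigl(\sigma(1)+\ka^{n-3}\bigr)\,r^{1-n}
\lesssim\Lambda(\mu)^2\,.
$$
For the second bound take $K^2=H/m_g$; where $m_g$ vanishes, so does $G$.
Then $1\le K\le2\ka$, so $\sigma(K)\lesssim\ka^{n-2}K$, and \eqref{sup}
becomes
$$
G^2\lesssim\ka^{2n-4}\,m_gH+\ka^{2n-6}\,[R^2]^2\,.
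$$
As $[R^2]\lesssim r^{-n}=\ka^{2n}$, we get $\int G^2\lesssim\ka^{4n-6}$
from \eqref{mH}. By \eqref{mass}, it follows that
$$
\int f^2g^4\,dx\lesssim r^{1-n}\ka^{4n-6}=\mu^{\frac{2(3n-4)}3}\,.
$$
It remains to establish \eqref{mass}--\eqref{sup}.

\medskip
\noindent{\it Proof of \eqref{mass}.}
Fix a nonnegative $\eta_0\in C_c^\infty(\R^n)$ equal to $1$ for $|x|\le3$,
and let $\eta=r^{-n}\eta_0(\cdot/r)$. Then
\begin{equation}\label{shift}
[F](x)\le(\eta*F)(x+z)\qquad\text{if } F\ge0\text{ and }|z|\le r\,.
\end{equation}
Define
$$
A_{ij}=\eta*(X_iX_j)\,,\qquad\qquad L=\l^{-1}X\cdot df-f^2\,.
$$
We claim that, with the divergence of $A$ taken row by row,
\begin{equation}\label{conserve}
\|\dv A\|_{L^1}\lesssim1\,,\qquad\qquad\|\eta*L\|_{L^1}\lesssim r\,.
\end{equation}
In the next two displays repeated indices are summed, and $\OO(c)$ stands
for a function with $L^1$ norm $\lesssim c$. Every term which contains $w$
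or a derivative of a coefficient is estimated by \eqref{quasimode} and the
Cauchy-Schwarz inequality. Since $\dv X=-\l f+\l^{-1}w$, the product rule
gives
\begin{equation}\label{stress}
\begin{split}
\partial_j(X_iX_j)
&=a^{ik}\bigl(\l^{-1}X_j\,\partial_j\partial_kf-f\,\partial_kf\bigr)+\OO(1)\\
&=\tfrac12\,\partial_k\bigl(a^{ik}L\bigr)+\OO(1)\,,
\end{split}
\end{equation}
and, for any fixed bounded Lipschitz function $b$,
$$
bL=\l^{-1}\partial_j(bfX_j)+\OO(\l^{-1})\,,\qquad
bfX_j=\tfrac12\,\l^{-1}\partial_k\bigl(b\,a^{jk}f^2\bigr)+\OO(\l^{-1})\,.
$$
Substitute the last identity into the one before it and convolve with
$\eta$. Each derivative can be placed on $\eta$ at the cost of a factor
$r^{-1}$. Since $\l^{-2}\le r^3\le1$, this yields
$$
\|\eta*(bL)\|_{L^1}+r\,\|(d\eta)*(bL)\|_{L^1}
\lesssim\l^{-2}r^{-2}+\l^{-2}r^{-1}+\l^{-1}\lesssim r\,.
$$
Taking $b=1$, and then $b=a^{ik}$ together with \eqref{stress}, proves
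\eqref{conserve}.

For each $j$ and $t$, the divergence theorem now shows that
\begin{equation}\label{flux}
\int_{x_j=t}A_{jj}=\int_{x_j<t}(\dv A)_j\,dx\lesssim1\,.
\end{equation}
As $A_{jj}\ge0$, the integral of $\tr A$ over any ball of radius $r$ is
$\lesssim r$. Also $f^2\le C|X|^2-L$, so
\begin{equation}\label{trace}
\eta*\bigl(f^2+|X|^2\bigr)\lesssim\tr A+|\eta*L|\,.
\end{equation}
Averaging \eqref{shift} over $|z|\le r$, we conclude that
$m_f\lesssim r^{-n}\cdot r$. The argument covers the case $\l=\mu$, so it
also gives $m_g\lesssim r^{1-n}$, and $\|\dv B\|_{L^1}\lesssim1$ for
$B_{ij}=\eta*(Y_iY_j)$.

\medskip
\noindent{\it Proof of \eqref{angle}.}
The div-curl inequality we need states that, if $U$ and $V$ are smooth
compactly supported vector fields on $\R^2$ with $U_1\ge0$ and $V_2\ge0$,
then
\begin{equation}\label{divcurl}
\int_{\R^2}\bigl(U_1V_2-U_2V_1\bigr)\le3\,\|\dv U\|_{L^1}\|\dv V\|_{L^1}\,.
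\end{equation}
To see this, let $\Phi(t,s)=\int_{-\infty}^sU_1(t,s')\,ds'$ and
$\Psi(t,s)=\int_s^\infty V_1(t,s')\,ds'$. Integration by parts in the
second variable gives
$$
\frac d{dt}\iint_{s<s'}U_1(t,s)\,V_1(t,s')\,ds\,ds'
=\int\bigl(U_1V_2-U_2V_1+\Psi\dv U+\Phi\dv V\bigr)\,ds\,,
$$
and the left side has integral zero in $t$. As in \eqref{flux}, we have
$0\le\Phi\le\|\dv U\|_{L^1}$, and the integral of $V_2$ over any horizontal
half-line lies between $0$ and $\|\dv V\|_{L^1}$. The divergence theorem
on the quadrant $(t,\infty)\times(s,\infty)$ then shows that
$|\Psi|\le2\|\dv V\|_{L^1}$, and \eqref{divcurl} follows.

Now consider
\begin{align*}
q(x,\tilde x)&=A_{11}(x)B_{22}(\tilde x)+A_{22}(x)B_{11}(\tilde x)
-2A_{12}(x)B_{12}(\tilde x)\\
&=\iint\eta(x-y)\,\eta(\tilde x-z)\,
\bigl(X_1(y)Y_2(z)-X_2(y)Y_1(z)\bigr)^2\,dy\,dz\,.
\end{align*}
If $n=2$, apply \eqref{divcurl} to $U=(A_{11},A_{12})$ and
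$V=(B_{21},B_{22})$, and add the same inequality with $A$ and $B$
exchanged. The result is $\int q(x,x)\,dx\lesssim1$. If $n=3$, first
integrate these fields in $x_3$. The terms $\partial_3A_{i3}$ and
$\partial_3B_{i3}$ integrate to zero, so the resulting planar fields still
have divergence bounded in $L^1$, and we obtain
$$
\int_\R\int_{\R^3}q(x,x+se_3)\,dx\,ds\lesssim1\,.
$$
Since $q\ge0$, we may keep only $|s|\le r$. The same bound holds for the
other two coordinate planes. In both dimensions, applying \eqref{shift} to
the $z$ integral in $q$ now gives
$$
\iint\eta(x-y)\,\bigl[\,|X(y)\wedge Y|^2\bigr](x)\,dy\,dx\lesssim r^{2-n}\,,
$$
where $X(y)$ is held fixed inside the bracket. That bracket is at least
$|X(y)|^2E(x)$, and hence $\int E\,\tr A\lesssim r^{2-n}$. Moreover,
$\int E\,|\eta*L|\lesssim r^{1-n}\cdot r$ by \eqref{mass} and
\eqref{conserve}. In view of \eqref{shift} and \eqref{trace}, this proves
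\eqref{angle}.

\medskip
\noindent{\it Proof of \eqref{sup}.}
Let
$$
R=r^2\bigl(\,|\dv(a\,dg)+\mu^2g|+|dg|+r\,|d^2\!g|\,\bigr)\,,
$$
so that $\|R\|_{L^2}\lesssim r^2\mu+r^3\mu^2\le2$. Fix $x$, and a unit
vector $e$ attaining the minimum in $E(x)$. We rescale and freeze
coefficients, setting
$$
v(z)=g(x+rz)\,,\qquad\qquad
P=\sum_{j,k}a^{jk}(x)\,\partial_{z_j}\partial_{z_k}+\ka^2\,.
$$
For $|z|\le2$ and $y=x+rz$, the Lipschitz bound on $a$ gives
$$
|Pv(z)|\lesssim R(y)\,,\qquad\qquad
|a(x)\,dv(z)-\ka Y(y)|\lesssim\ka r\,|Y(y)|\le|Y(y)|\,.
$$
Thus, with $\|\cdot\|$ the $L^2$ norm over $|z|\le2$,
\begin{equation}\label{rescaled}
\|v\|^2\le m_g(x)\,,\qquad
\|e\wedge a(x)\,dv\|^2\lesssim H(x)\,,\qquad
\|Pv\|^2\lesssim[R^2](x)\,.
\end{equation}
Fix $\phi\in C_c^\infty(|z|<2)$ equal to $1$ for $|z|\le1$. Choose a matrix
$T$ with $TT^t=a(x)$ and $T^{-1}e$ parallel to $e_1$, and replace $z$ by
$Tz$. This changes the norms, and the bounds on $\phi$, only by bounded
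factors. In the new variables $z=(z_1,z')$ we have $P=\Delta+\ka^2$, with
$\Delta$ the Euclidean Laplacian, and the middle bound in \eqref{rescaled}
reads $\|d_{z'}v\|^2\lesssim H(x)$. So \eqref{sup} will follow from
\begin{equation}\label{sobolev}
\|\phi v\|_{L^\infty}^2\lesssim
\sigma(K)\bigl(\|v\|^2+K^{-2}\|d_{z'}v\|^2\bigr)+\ka^{n-3}\|Pv\|^2\,.
\end{equation}

Take the Fourier transform of the identity
$P(\phi v)=\phi Pv+2\dv(v\,d\phi)-v\,\Delta\phi$, and divide by
$|\xi|+\ka$. With $W(\xi)=1+\bigl||\xi|-\ka\bigr|$, we find
$$
|\widehat{\phi v}|\lesssim
\frac{|\widehat{\phi Pv}|}{W\,(|\xi|+\ka)}
+\sum_\psi\frac{|\widehat{\psi v}|}W\,,
$$
where $\psi$ runs over $\phi,\partial_1\phi,\dots,\partial_n\phi,\Delta\phi$.
Since $K\ge1$, Plancherel's identity gives
$$
\int\bigl(1+K^{-2}|\xi'|^2\bigr)\,|\widehat{\psi v}|^2\,d\xi
\lesssim\|v\|^2+K^{-2}\|d_{z'}v\|^2\,.
$$
We bound $\|\phi v\|_{L^\infty}$ by $\|\widehat{\phi v}\|_{L^1}$ and apply
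the Cauchy-Schwarz inequality. This reduces \eqref{sobolev} to
$$
\int\frac{d\xi}{W^2\,(|\xi|+\ka)^2}\lesssim\ka^{n-3}\,,\qquad\qquad
\int\frac{d\xi}{W^2\,\bigl(1+K^{-2}|\xi'|^2\bigr)}\lesssim\sigma(K)\,.
$$
Use polar coordinates, with $\rho=|\xi|$. The first bound holds because
$\rho^{n-1}(\rho+\ka)^{-2}\le\ka^{n-3}$. For the second, let $s$ be
arclength on the sphere $|\xi|=\rho$ from the nearer of the poles
$\pm\rho e_1$. Then $|\xi'|\approx s$, and
$$
\int_{|\xi|=\rho}\frac{dS}{1+K^{-2}|\xi'|^2}
\lesssim\int_0^{2\rho}\frac{s^{n-2}\,ds}{1+K^{-2}s^2}
\lesssim\begin{cases}K&n=2\\ K^2\log(2+\rho/K)&n=3\end{cases}
$$
Since $2+\rho/K\le(2+\ka/K)\,W$, the right side is
$\lesssim\sigma(K)(1+\log W)$. Finally,
$\int W^{-2}(1+\log W)\,d\rho\lesssim1$, which completes the proof.\qed

\end{document}
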